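# Lipschitz estimates for arbitrary elliptic media, up to a small defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider linear elliptic equations and systems in divergence form with bounded measurable coefficients. We prove that every such coefficient can be modified on a set of volume fraction $\delta$, without enlarging its set of admissible values, so that the Lipschitz estimate of Avellaneda and Lin holds for all solutions, at all points and at all scales below one. The constant is $C\delta^{-1/p}$, where $C$ does not depend on the coefficient and $p$ is any exponent below the Meyers exponent. This threshold is optimal. If the set of values is convex, the modified coefficient also homogenizes around every point at all but $O(\ln(1/\delta))$ dyadic scales, which is optimal too. Green function bounds, $W^{1,q}$ estimates and a two-scale expansion in Lipschitz norm follow.

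**Contents.** 1. Introduction. 2. Preliminaries. 3. Estimates for an arbitrary coefficient. 4. Construction of the defect. 5. Proof of the main results.

## 1 Introduction

Blanc, Josien and Le Bris [BJL] showed that the regularity theory of Avellaneda and Lin [AL] survives when a local defect is added to a periodic coefficient. They also isolated abstract assumptions under which the same proofs work. Their work raises the question of how large a class of media such a theory can reach. We show that, if a defect of small volume is allowed, it reaches all of them: *every* elliptic medium is a medium with uniform Lipschitz estimates plus a small defect.

Let $d\ge2$, $m\ge1$ and $V=\mathbb R^{m\times d}$. We fix a nonempty compact set $\mathcal K$ of linear maps $A:V\to V$ that are coercive, that is, $A\xi\cdot\xi>0$ for $\xi\neq0$. Its elements are the available materials. The case $m=1$, $\mathcal K=\{\alpha I,\beta I\}$ is that of two-phase conducting composites. A *$\mathcal K$-field* is a measurable map $a:\mathbb R^d\to\mathcal K$. An *$a$-solution* in a cube $Q$ is a function $u\in H^1(Q;\mathbb R^m)$ such that
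$$-\operatorname{div}(a\nabla u)=0\quad\text{in }Q. \tag{1.1}$$

Cubes have sides parallel to the axes, and distances are measured in the maximum norm. We write $\ell(Q)$ for the side of $Q$, $\lambda Q$ for its concentric dilate, and $Q_r(x)$ for the cube of center $x$ and side $r$. We set
$$\|f\|_{q,Q}=\Big(\frac1{|Q|}\int_Q|f|^q\Big)^{1/q},\qquad \|f\|_Q=\|f\|_{2,Q}.$$

The *Meyers exponent* $p^*$ of $\mathcal K$ is the supremum of the $p$ for which
$$\|\nabla u\|_{p,Q}\le C\|\nabla u\|_{2Q} \tag{1.2}$$
holds, with a single constant, for all $\mathcal K$-fields $a$ and all $a$- or $a^T$-solutions in $2Q$. One always has $p^*>2$ [M; G, Chapter 6]. If $d=2$, $m=1$ and $\mathcal K$ consists of the symmetric matrices with eigenvalues in $[1/k,k]$, then $p^*=2k/(k-1)$ [A, LN].

We say that $a$ has the *Lipschitz property with constant $M$* if
$$\|\nabla u\|_{L^\infty(\frac12Q)}\le M\|\nabla u\|_Q \tag{1.3}$$
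for every cube $Q$ with $\ell(Q)\le1$ and every $a$- or $a^T$-solution in $Q$.

### 1.1 The structured cases

Estimate (1.3) fails in general. It can fail at the corners of a two-phase composite, and even for continuous coefficients [JMV].

It is known under various structural assumptions. It holds for coefficients of Dini mean oscillation [DK], for laminates [CKV] and for composites with smooth interfaces [LiN]. It holds uniformly in the period for Hölder continuous periodic coefficients [AL], where it leads to sharp expansions of the Green function [KLS]. There are extensions to almost periodic media with a Dini modulus [ASh], to local defects [BJL], and recently to infinitely many separated periodic scales with suitably decaying amplitudes [SXZ]. For random media it holds above a random scale [ASm, GNO].

The conditions used in [BJL, GNO] concern the growth of the corrector and of the associated potential. We localize them as follows.

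**Definition 1.1.** A *corrector triple* for $a$ on $Q$ consists of a constant linear map $a^*:V\to V$ and a linear map $\xi\mapsto(w_\xi,B_\xi)\in H^1(Q)$, with $B_\xi$ skew-symmetric in its two space indices, such that
$$a(\xi+\nabla w_\xi)=a^*\xi+\operatorname{div}B_\xi\quad\text{in }Q. \tag{1.4}$$
Its *size* is $\ell(Q)^{-1}\max_{|\xi|=1}\|(w_\xi,B_\xi)\|_Q$. We denote by $\mathcal E(a;Q)$ the infimum of the sizes of all such triples.

We write $(I+\nabla w)\xi=\xi+\nabla w_\xi$. When $\mathcal E(a;Q)$ is small, $a$ homogenizes on $Q$ (Lemma 2.2). Assumptions (A7)–(A8) of [BJL] give $\mathcal E(a(\cdot/\varepsilon);Q)\le C(\varepsilon/\ell(Q))^\nu$ for $\ell(Q)\ge\varepsilon$.

### 1.2 The general case with a small defect

**Theorem 1.2 (Correction by a small defect).** *Let $2<p<p^*$. There is a constant $C$, depending only on $d,m,\mathcal K,p$, with the following property. For every $\mathcal K$-field $a$ and every $\delta\in(0,1/2]$, one can write $a=b+\widetilde a$, where $b$ is a $\mathcal K$-field and:*

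1. *$|\{\widetilde a\ne0\}\cap Q|\le\delta$ for every cube $Q$ of side one;*
2. *$b$ has the Lipschitz property with constant $C\delta^{-1/p}$.*

*If $\mathcal K$ is convex, $b$ can be chosen so that in addition:*

3. *$\displaystyle\sum_{k\ge0}\mathcal E\big(b;Q_{2^{-k}}(x)\big)^2\le C\ln(1/\delta)$ for every $x\in\mathbb R^d$.*

The constants do not depend on $a$, which may oscillate at any number of unseparated scales. The same $b$ serves for all solutions. In particular, any two-phase composite can be freed of all its field singularities by changing the phase in a volume fraction $\delta$. By the global form of Meyers' theorem, such a change moves the solution of a Dirichlet problem in a Lipschitz domain, with right-hand side in $L^2$, by at most a power of $\delta$ in $H^1$.

Lusin's theorem gives none of this. It is not uniform in $a$, and continuity does not imply (1.3).

**Theorem 1.3 (Optimality).** *Assertions 1–2 of Theorem 1.2 are false for every $p>p^*$. Unless $\mathcal K$ is a single point, $\ln(1/\delta)$ in Assertion 3 cannot be replaced by $o(\ln(1/\delta))$.*

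The estimates of [AL, BJL] then become available for $b$.

**Corollary 1.4.** *Let $b$ be given by Theorem 1.2, and let $M=C\delta^{-1/p}$.*

1. *Let $\Omega$ be a bounded open set and $\Omega_1\subset\subset\Omega$. Let $u\in H^1_0(\Omega)$ solve $-\operatorname{div}(b\nabla u)=\operatorname{div}H$. Then $\|\nabla u\|_{L^q(\Omega_1)}\le C_{q,\delta}\|H\|_{L^q(\Omega)}$ for all $2\le q<\infty$. The off-diagonal kernel $-\nabla_x\nabla_yG$ of $H\mapsto\nabla u$ satisfies*
$$|\nabla_x\nabla_yG(x,y)|\le CM^2|x-y|^{-d}\quad\text{a.e. in }\Omega_1\times\Omega_1.$$
*Here the constants also depend on $\Omega$ and $\Omega_1$.*

2. *There are $\eta_0,\nu>0$, depending only on $d,m,\mathcal K,p$, such that the following holds. Let $\ell(3Q)\le1$, and let $(a^*,w,B)$ be a triple for $b$ on $3Q$ of size at most $\eta\in(0,\eta_0]$. Let $u$ be a $b$-solution in $3Q$, and $u^*$ the $a^*$-solution in $2Q$ with the same boundary values. Then*
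$$\|\nabla u-(I+\nabla w)\nabla u^*\|_{L^\infty(Q)}\le CM\eta^\nu\|\nabla u\|_{3Q}.$$

For convex $\mathcal K$, Assertion 3 shows that this expansion applies around every point, at all dyadic scales except at most $C\eta^{-2}\ln(1/\delta)$ of them.

**Corollary 1.5 (Random media).** *Let $\mathcal K$ be convex and let $a$ be a stationary ergodic random $\mathcal K$-field. On an enlarged probability space there is a random $\mathcal K$-field $b$ such that $(a,b)$ is stationary and ergodic, $\{a\ne b\}$ has density at most $\delta$, and almost surely $b$ satisfies (1.3) on cubes of all sizes with the deterministic constant $C\delta^{-1/p}$.*

All our estimates are interior ones. We do not address boundary estimates or the endpoint $p=p^*$.

### 1.3 Method and related ideas

Theorem 1.2 is an analogue for operators of the Lipschitz truncation of one Sobolev function [AF], and of the correction theorems of Menshov type in Fourier analysis [K]. Field concentration in composites has been studied through stress-constrained $G$-closures [L], which involve finitely many constraints. We know of no earlier correction theorem that covers all solutions, even for a fixed continuous coefficient.

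The proof starts with two estimates that hold for every coefficient. The first is a Carleson estimate for $\mathcal E^2$. It is a close relative of the estimate at the core of the Kato square root problem [AHLMT]. We prove it by a stopping time argument in the style of [DS], driven by a monotone energy as in [ASm]. The second says that the best constant in the Lipschitz estimate at a point, over all solutions and all pairs of scales, is in $L^p$. It uses the compactness of spaces of solutions, in the spirit of [BL, CGO].

One would then like to smooth $a$ where this constant is large. But smoothing changes the solutions everywhere and may create new singularities. We therefore smooth where the constant *of the smoothed coefficient* is large, which is a fixed point problem. A last step replaces the smoothed values by layers of the original materials.

Section 2 collects preliminary facts. Section 3 proves the two estimates, and Section 4 constructs the defect. Section 5 concludes the proofs of the statements above.

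## 2 Preliminaries

### 2.1 Notation and standard facts

We use $H$-convergence [T]. It is local, commutes with transposition, and is implied by a.e. convergence. If $c_n$ $H$-converges to $c$ and the $c_n$-solutions $u_n$ converge weakly in $H^1$ to $u$, then $u$ is a $c$-solution and $c_n\nabla u_n\cdot\nabla u_n\to c\nabla u\cdot\nabla u$ in distributions.

Split $\xi\in V$ as $(\xi_1,\xi')$, where $\xi_1$ is the first column. For a coercive $A$, let $\Theta(A)$ be the map
$$\big((A\xi)_1,\xi'\big)\mapsto\big(\xi_1,(A\xi)'\big).$$
Then $\Theta$ is a smooth involution of the convex set of coercive maps. The *lamination formula* [T] states that layers orthogonal to $e_1$, made of $A_1,\dots,A_n$ in continuous proportions $\theta_i(x)$, $H$-converge to $\Theta(\sum_i\theta_i\Theta(A_i))$ as their period tends to zero.

If $\mathcal K$ is convex, we let $\Theta$ denote the identity instead. In both cases we set
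$$\mathcal K^\sharp=\Theta\big(\operatorname{conv}\Theta(\mathcal K)\big).$$
From now on, a *coefficient* is a $\mathcal K^\sharp$-field or the transpose of one. There is $\mu>0$ such that every coefficient satisfies $c\xi\cdot\xi\ge\mu|\xi|^2$ and $|c\xi|\le\mu^{-1}|\xi|$.

We fix $p\in(2,p^*)$ and define $s$ by $1/s=1/2-1/p$. Constants depend only on $d,m,\mathcal K,p$ unless otherwise indicated.

Estimate (1.2) holds for all coefficients. Indeed, it passes to $H$-limits with a larger constant, by solving the Dirichlet problem in $2Q$ and using weak lower semicontinuity. Piecewise constant $\mathcal K^\sharp$-fields are $H$-limits of $\mathcal K$-fields, and every $\mathcal K^\sharp$-field is an a.e. limit of piecewise constant ones.

We shall use the following facts.

**(F1)** By (1.2) and Caccioppoli's inequality, a solution in $Q$ satisfies, for $\lambda<1$,
$$\|\nabla u\|_{p,\lambda Q}\le C_\lambda\min\{\|\nabla u\|_Q,\ \ell(Q)^{-1}\|u\|_Q\}.$$

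**(F2)** If $u$ is a $c$-solution in $Q$ and $v$ is the $c'$-solution with the same boundary values, then
$$\|\nabla(u-v)\|_Q\le C\|(c-c')\nabla u\|_Q\le C\|c-c'\|_{s,Q}\|\nabla u\|_{p,Q}.$$

**(F3)** A divergence-free field $g\in L^2(Q;V)$ can be written $\operatorname{div}B$, with $B$ skew-symmetric and $\ell(Q)^{-1}\|B\|_Q+\|\nabla B\|_Q\le C\|g\|_Q$. To see this, reflect $g$ into a periodic divergence-free field and use Fourier series. The mean is accounted for by an affine $B$.

**(F4)** Estimate (1.3) holds on $Q$ with a constant $C$ if the coefficient is $C/\ell(Q)$-Lipschitz on $Q$ (Schauder). The same is true if it is a *laminate*, that is, a measurable function of one linear coordinate [CKV, LiN].

**(F5)** For $W\in H^1(T)$, where $T$ is a dyadic cube,
$$\sum_{Q\text{ dyadic},\ 3Q\subset T}\ell(Q)^{-2}\min_{L\text{ affine}}\|W-L\|_{3Q}^2\,|Q|\le C\int_T|\nabla W|^2 .$$
This is the $L^2$ case of Dorronsoro's theorem [D], applied to an extension of $W$.

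### 2.2 Correctors on a cube

If $Q'\subset Q$, restriction gives
$$\mathcal E(c;Q')\le(\ell(Q)/\ell(Q'))^{1+d/2}\mathcal E(c;Q).$$
The function $\xi x+w_\xi$ is a solution. Hence, for a triple of size at most $\eta$ on $Q$ and for $\lambda Q'\subset Q$ with $\lambda>1$, (F1) gives
$$\|I+\nabla w\|_{p,Q'}\le C_\lambda\big(1+\eta\,(\ell(Q)/\ell(Q'))^{1+d/2}\big). \tag{2.1}$$

**Lemma 2.1.** *We have $\mathcal E(c;Q)\le C$, and $\mathcal E(c;Q)=0$ if $c$ is constant. Moreover,*
$$\mathcal E(c;\tfrac23Q)\le C\mathcal E(c';Q)+C\|c-c'\|_{s,Q}. \tag{2.2}$$

*Proof.* For the first bound, take the corrector $w_\xi\in H^1_0(Q)$, take $a^*=0$, and apply (F3) to the flux. The second claim is clear.

For (2.2), take a nearly optimal triple for $c'$ on $Q$. Choose $v_\xi\in H_0^1(\frac23Q)$ so that $\xi x+w_\xi+v_\xi$ is a $c$-solution. By (F2) and (2.1), both $\nabla v_\xi$ and the divergence-free field
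$$c(\xi+\nabla w_\xi+\nabla v_\xi)-c'(\xi+\nabla w_\xi)$$
have norm at most $C\|c-c'\|_{s,Q}|\xi|$ on $\frac23Q$. Add $v_\xi$ to $w_\xi$, and add to $B_\xi$ the potential of this field given by (F3). ∎

We shall need a version of $\mathcal E$ that depends continuously on the coefficient. Set
$$\mathcal E^\flat(c;Q)=\inf_{c'}\big\{\mathcal E(c';Q)+\|c-c'\|_{s,Q}\big\},$$
where $c'$ ranges over coefficients. This quantity is $1$-Lipschitz in $c$ for the norm $\|\cdot\|_{s,Q}$, and
$$C^{-1}\mathcal E(c;\tfrac23Q)\le\mathcal E^\flat(c;Q)\le\mathcal E(c;Q). \tag{2.3}$$

The next lemma is the usual two-scale expansion, as in [BJL, GNO].

**Lemma 2.2.** *There are $\eta_0,\gamma\in(0,1]$ such that the following holds. Let $(a^*,w,B)$ be a triple for $c$ on $3Q$ of size at most $\eta\in(0,\eta_0]$. Then $a^*$ is uniformly bounded and coercive.*

*Let $u$ be a $c$-solution in $3Q$, and $u^*$ the $a^*$-solution in $2Q$ with the same boundary values. Then $|\nabla u^*|+\ell(Q)|D^2u^*|\le C\|\nabla u\|_{3Q}$ on $\frac32Q$. For every cube $Q'\subset\frac32Q$ of center $y$ and side $\theta\ell(Q)$,*
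$$\|\nabla u-(I+\nabla w)\nabla u^*(y)\|_{Q'}\le C\big(\theta+\theta^{-d/2}\eta^\gamma\big)\|\nabla u\|_{3Q}. \tag{2.4}$$

*Proof.* Normalize $\ell(Q)=1$ and $\|\nabla u\|_{3Q}=1$. Fix a smooth $\varphi\ge0$ supported in $Q$ with integral one, and let $|\xi|=1$. Testing (1.4) with $\varphi$ gives $|a^*|\le C$. Testing the equation of $\xi x+w_\xi$ with $\varphi w_\xi$ then gives
$$a^*\xi\cdot\xi=\int\varphi\,c(\xi+\nabla w_\xi)\cdot(\xi+\nabla w_\xi)+O(\eta)\ge\mu\Big|\int\varphi(\xi+\nabla w_\xi)\Big|^2-C\eta\ge\frac\mu2,$$
if $\eta_0$ is small.

The pointwise bounds on $u^*$ are the interior estimates for constant coefficients. By (F1) and the global Meyers estimate [G, Chapter 6], $\|\nabla u^*\|_{q,2Q}\le C$ for some $q>2$.

Let $t=\frac18\eta^{1/(d+2)}$. Let $\chi$ be a cut-off that vanishes within distance $t$ of $\partial(2Q)$ and equals one beyond distance $2t$. Write $\chi\nabla u^*=\sum_jg_j\xi_j$ in an orthonormal basis of $V$. Interior estimates give $|\nabla g_j|\le Ct^{-1-d/2}$.

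By (1.4) and skew-symmetry, the function $z=u-u^*-\sum_jg_jw_{\xi_j}\in H^1_0(2Q)$ solves
$$-\operatorname{div}(c\nabla z)=\operatorname{div}\Big[(1-\chi)(c-a^*)\nabla u^*+\sum_j\big(c(w_{\xi_j}\otimes\nabla g_j)-B_{\xi_j}\nabla g_j\big)\Big].$$
Thus $\|\nabla z\|_{2Q}\le C(t^{1/2-1/q}+\eta t^{-1-d/2})\le C\eta^\gamma$. It follows that
$$\|\nabla u-(I+\nabla w)\nabla u^*\|_{\frac32Q}\le C\eta^\gamma.$$
Finally, $|\nabla u^*-\nabla u^*(y)|\le C\theta$ on $Q'$, and $2Q'\subset 3Q$. So (2.1) yields (2.4). ∎

### 2.3 Lipschitz constants

Let $\mathcal D$ be the set of dyadic cubes of side at most one. If $Q\subsetneq R$ are dyadic, then $3Q\subset2R$. The seminorm
$$[u]_{c,Q}=\Big(\frac1{|Q|}\int_Qc\nabla u\cdot\nabla u\Big)^{1/2}$$
is equivalent to $\|\nabla u\|_Q$. For $Q\in\mathcal D$, let $\Lambda(c;Q)$ be the smallest constant such that
$$[u]_{c,3Q}\le\Lambda(c;Q)\,[u]_{c,3R}$$
for all $R\in\mathcal D$ containing $Q$ and all $c$-solutions in $3R$.

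We have $\Lambda\ge1$, with equality for unit cubes. Passing from a cube to one of its children multiplies $\Lambda$ by at most $2^{d/2}$.

If $\Lambda(c;Q)\le M$ and $\Lambda(c^T;Q)\le M$ for all $Q\in\mathcal D$, then $c$ has the Lipschitz property with constant $CM$. Indeed, a point $y\in\frac12Q_r(x)$ lies in a dyadic cube $R$ with $r/16<\ell(R)\le r/8$. Then $3R\subset Q_r(x)$, and we apply Lebesgue's differentiation theorem at $y$.

**Lemma 2.3.** *If $c_n$ $H$-converges to $c$, then $\limsup_n\Lambda(c_n;Q)\le\Lambda(c;Q)$. If $c_n\to c$ a.e., then $\Lambda(c_n;Q)\to\Lambda(c;Q)$.*

*Proof.* Fix $R\supsetneq Q$ and $c_n$-solutions with $[u_n]_{c_n,3R}=1$. Up to constants and a subsequence, $u_n$ converges weakly to a $c$-solution $u$. By (F1), the energy densities converge weakly in $L^{p/2}_{\rm loc}(3R)$. Hence $[u]_{c,3R}\le1$ and $[u_n]_{c_n,3Q}\to[u]_{c,3Q}$. This proves the first claim.

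If $c_n\to c$ a.e., the first inequality of (F2) shows that every $c$-solution in $3R$ is a strong $H^1$ limit of $c_n$-solutions. This gives lower semicontinuity. ∎

**Lemma 2.4.** *Let $R_0\supset\dots\supset R_n$ be dyadic cubes of consecutive generations, and let $K\ge1$. Assume that $\|\nabla v\|_{3R_j}\le K\|\nabla v\|_{3R_k}$ for all $k\le j$ and all $c$-solutions $v$ in $3R_k$. Then every $c'$-solution in $3R_0$ satisfies*
$$\|\nabla u\|_{3R_n}\le CK\exp\Big(CK\sum_{k<n}\|c-c'\|_{s,3R_k}\Big)\|\nabla u\|_{3R_0}.$$

*Proof.* Put $y_k=\|\nabla u\|_{3R_k}$ and $\omega_k=\|c-c'\|_{s,3R_k}$. Let $v_k$ be the $c$-solution in $2R_k$ with the boundary values of $u$. By (F1) and (F2), $\|\nabla(u-v_k)\|_{2R_k}\le C\omega_ky_k$.

On $3R_j$, with $j\ge1$, write
$$u=v_0+\sum_{k=1}^{j-1}(v_k-v_{k-1})+(u-v_{j-1}).$$
Apply the assumption to $v_0$ in $3R_1$, and to $v_k-v_{k-1}$ in $3R_{k+1}$. We get $y_j\le CKy_0+CK\sum_{k<j}\omega_ky_k$, and the discrete Gronwall lemma concludes the proof. ∎

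## 3 Estimates for an arbitrary coefficient

In this section, we fix a coefficient $c$ and a cube $Q_0\in\mathcal D$. Sums run over dyadic subcubes of $Q_0$.

### 3.1 Correctors at most scales

Let $\mathcal H(Q)\subset L^2(Q;V)$ be the closed space of gradients of $c$-solutions in $Q$. Let $F_Q\xi$ be the orthogonal projection of the constant field $\xi$ onto $\mathcal H(Q)$. With $\kappa=\mu^2/2$, we have
$$2\kappa|\xi|\le\|F_Q\xi\|_Q\le|\xi|. \tag{3.1}$$
To prove the lower bound, let $v$ be the solution with boundary values $\xi x$. Its gradient has mean $\xi$, and $\|\nabla v\|_Q\le\mu^{-2}|\xi|$. Therefore
$$|\xi|^2=\frac1{|Q|}\int_QF_Q\xi\cdot\nabla v\le\mu^{-2}|\xi|\,\|F_Q\xi\|_Q.$$

Using Hilbert–Schmidt norms, set $e(Q)=\int_Q|I-F_Q|^2\le md|Q|$. If $Q\subset T$, the restriction of $F_T\xi$ to $Q$ belongs to $\mathcal H(Q)$. So Pythagoras' theorem gives, for disjoint cubes $Q_i\subset T$,
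$$\sum_i\int_{Q_i}|F_T-F_{Q_i}|^2\le e(T)-\sum_ie(Q_i). \tag{3.2}$$

We define a family $\mathcal T$ of stopping cubes. It contains $Q_0$. With each $T\in\mathcal T$, it contains the maximal dyadic cubes $Q\subsetneq T$ for which $\|F_T-F_Q\|_Q>\kappa$. When (3.2) is summed over successive generations, the right-hand sides telescope. Hence
$$\sum_{T\in\mathcal T}|T|\le(1+md\,\kappa^{-2})|Q_0|. \tag{3.3}$$
Let $T(Q)$ be the smallest cube of $\mathcal T$ containing $Q$. By construction and (3.1),
$$\kappa|\xi|\le\|F_{T(Q)}\xi\|_Q\le2|\xi|. \tag{3.4}$$

For $T\in\mathcal T$, write $F_T\xi=\nabla U_\xi$ and, by (F3), $c\nabla U_\xi=\operatorname{div}S_\xi$. The family $W_T=(U_{\xi_j},S_{\xi_j})_j$ satisfies $\|\nabla W_T\|_T\le C$. Define
$$\beta(Q)=\begin{cases}\ell(Q)^{-1}\min_{L\text{ affine}}\|W_{T(Q)}-L\|_{3Q}&\text{if }3Q\subset T(Q),\\ 1&\text{otherwise.}\end{cases}$$
The dyadic cubes $Q\subset T$ with $3Q\not\subset T$ touch $\partial T$, so their total volume is at most $C|T|$. Together with (F5) and (3.3), this gives
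$$\sum_Q\beta(Q)^2|Q|\le C|Q_0|. \tag{3.5}$$

**Lemma 3.1.** *There is $\beta_0\in(0,1)$ such that the following holds. If $\beta(Q)\le\beta_0$, there is a corrector triple on $3Q$ of size at most $C\beta(Q)$ with $I+\nabla w=F_{T(Q)}P^{-1}$, where $P$ is constant and $|P|+|P^{-1}|\le C$.*

*Proof.* Let $L^U_\xi$ and $L^S_\xi$ be the best affine approximations of $U_\xi$ and $S_\xi$ in $L^2(3Q)$. They are linear in $\xi$, and $L^S_\xi$ is skew-symmetric. Put $P\xi=\nabla L^U_\xi$.

By (3.4) and Caccioppoli's inequality,
$$\kappa|\xi|\le\|\nabla U_\xi\|_Q\le C|P\xi|+C\beta(Q)|\xi|.$$
So $|P^{-1}|\le C$ if $\beta_0$ is small. By (3.4) and Poincaré's inequality on $Q$, we also have $|P|\le C$. It remains to set
$$w_{P\xi}=U_\xi-L^U_\xi,\qquad B_{P\xi}=S_\xi-L^S_\xi,\qquad a^*P\xi=\operatorname{div}L^S_\xi.\qquad∎$$

Since $\mathcal E\le C$, we have $\mathcal E(c;3Q)\le C\beta(Q)$ for every $Q$. Thus (3.5) proves the following.

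**Proposition 3.2.** *For every coefficient $c$ and every $Q_0\in\mathcal D$,*
$$\sum_{Q\subset Q_0}\mathcal E(c;3Q)^2|Q|\le C|Q_0|.$$

### 3.2 Lipschitz estimates

Let $\beta_1\le\beta_0$ be a small constant, fixed in the next proof. Call $Q$ *bad* if $\beta(Q)>\beta_1$. All cubes of $\mathcal T$ are bad, and (3.5) gives
$$\sum_{Q\text{ bad}}|Q|\le C|Q_0|. \tag{3.6}$$

**Lemma 3.3.** *Let $Q\subset R\subset Q_0$ be dyadic, and assume that no dyadic $Q'$ with $Q\subsetneq Q'\subset R$ is bad. Then $\|\nabla u\|_{3Q}\le C\|\nabla u\|_{3R}$ for every solution in $3R$.*

*Proof.* We use the iteration of [AL]. Let $J\ge2$ be an integer. Let $R=R_0\supset\dots\supset R_k\supset Q$ be the dyadic cubes with $\ell(R_i)=2^{-iJ}\ell(R)$, where $k$ is maximal. We may assume $k\ge1$.

For $i<k$, the cube $R_i$ is not bad, $T(R_i)=T(R)=:T$, and $3R_{i+1}\subset\frac32R_i$. Apply (2.4) to the triple of Lemma 3.1 on $3R_i$, with $\theta=3\cdot2^{-J}$. Choose first $J$ large and then $\beta_1$ small. For every solution $v$ in $3R_i$, we obtain $\xi\in V$ such that
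$$\|\nabla v-F_T\xi\|_{3R_{i+1}}\le\tfrac12\|\nabla v\|_{3R_i},\qquad|\xi|\le C\|\nabla v\|_{3R_i}.$$

The field $\nabla v-F_T\xi$ is again the gradient of a solution, so we can iterate. Summing a geometric series, we find $\xi$ with
$$\|\nabla u-F_T\xi\|_{3R_k}\le2^{-k}\|\nabla u\|_{3R},\qquad|\xi|\le C\|\nabla u\|_{3R}.$$
Estimate (2.1), applied to the triple on $3R_{k-1}$, gives $\|F_T\|_{3R_k}\le C$. Since $\ell(Q)>2^{-J}\ell(R_k)$, the result follows. ∎

Below a bad cube, we use a majorant common to all solutions.

**Lemma 3.4.** *For every cube $Q$ there is $G_Q\ge0$, vanishing outside $2Q$, such that $\|G_Q\|_{p,2Q}\le C$ and*
$$|\nabla u|\le G_Q\|\nabla u\|_{3Q}\quad\text{a.e. in }2Q$$
*for every solution $u$ in $3Q$.*

*Proof.* Let $\frac52\le\lambda'<\lambda\le3$ with $\lambda-\lambda'=1/(4d)$. Divide $\lambda Q$ into $n^d$ equal cubes. The solutions that have the same mean on all these cubes form a subspace of codimension at most $mn^d$. On this subspace, the inequalities of Caccioppoli and Poincaré give $\|\nabla u\|_{\lambda'Q}\le Cn^{-1}\|\nabla u\|_{\lambda Q}$.

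Hence the $j$-th singular value of the restriction $\mathcal H(\lambda Q)\to\mathcal H(\lambda'Q)$ is at most $Cj^{-1/d}$. The restriction $\mathcal H(3Q)\to\mathcal H(\frac52Q)$ is a product of $2d$ such maps. By Ky Fan's inequality, its singular values satisfy $s_j\le Cj^{-2}$.

Its singular value decomposition gives $\nabla u=\sum_js_j\alpha_j\nabla v_j$ on $\frac52Q$. Here $|\alpha_j|\le\|\nabla u\|_{3Q}$, and the $v_j$ are solutions, independent of $u$, with $\|\nabla v_j\|_{\frac52Q}=1$. Take $G_Q=\mathbf 1_{2Q}\sum_js_j|\nabla v_j|$ and apply (F1) to each $v_j$. ∎

**Proposition 3.5.** *Let $N(x)=\sup\{\Lambda(c;Q):x\in Q\in\mathcal D\}$. Then $\int_{Q_0}N^p\le C$ for every dyadic cube $Q_0$ of side one.*

*Proof.* Let $x\in Q\subset R\subset Q_0$, and let $u$ be a solution in $3R$. If Lemma 3.3 does not apply, let $Q'$ be the largest bad cube with $Q\subsetneq Q'\subset R$. Lemma 3.3 applies to the pair $Q'\subset R$, and $3Q\subset2Q'$. Hence
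$$\|\nabla u\|_{3Q}\le\|G_{Q'}\|_{3Q}\|\nabla u\|_{3Q'}\le C\,\mathcal M(G_{Q'}^2)(x)^{1/2}\|\nabla u\|_{3R},$$
where $\mathcal M$ is the Hardy–Littlewood maximal operator. Therefore
$$N^p\le C+C\sum_{Q'\text{ bad}}\mathcal M(G_{Q'}^2)^{p/2}\quad\text{on }Q_0.$$
Since $p>2$, each term of the sum has integral at most $C|Q'|$. We conclude with (3.6). ∎

## 4 Construction of the defect

### 4.1 Averaging at a variable scale

Let $a$ be a $\mathcal K$-field. For a $1$-Lipschitz function $\rho\ge0$, define the $\mathcal K^\sharp$-field
$$a_\rho(x)=\Theta\Big(\rho(x)^{-d}\int_{Q_{\rho(x)}(x)}\Theta(a)\Big)\quad\text{if }\rho(x)>0,\qquad a_\rho(x)=a(x)\quad\text{if }\rho(x)=0.$$
On $\{\rho>0\}$ we have $|\nabla a_\rho|\le C/\rho$. If $\rho_n\to\rho$ pointwise, then $a_{\rho_n}\to a_\rho$ at every Lebesgue point of $\Theta(a)$.

For $Q\in\mathcal D$, set
$$\Sigma(c;Q)=\sum_{R\in\mathcal D,\ R\supset Q}\mathcal E^\flat(c;3R)^2.$$

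**Proposition 4.1.** *For every $\delta\in(0,1/2]$ there is a $1$-Lipschitz function $\rho:\mathbb R^d\to[0,1]$ such that $\{\rho>0\}$ has measure at most $\delta$ in every unit cube, and such that $b=a_\rho$ satisfies, for all $Q\in\mathcal D$,*
$$\Lambda(b;Q)+\Lambda(b^T;Q)\le C\delta^{-1/p},\qquad\Sigma(b;Q)\le C\ln(1/\delta).$$

*Proof.* **Step 1: a bound valid for every coefficient.** Let $M=C_1\delta^{-1/p}$ and $L=C_1\ln(1/\delta)$, with $C_1$ large. Set
$$\Phi_Q(c)=\max\big\{\Lambda(c;Q)/M,\ \Lambda(c^T;Q)/M,\ \Sigma(c;Q)/L\big\}.$$
Let $Q_0$ be a unit dyadic cube. Proposition 3.2 and the John–Nirenberg lemma for Carleson sequences give
$$\Big|\Big\{x\in Q_0:\sum_{x\in R\in\mathcal D}\mathcal E(c;3R)^2>L\Big\}\Big|\le Ce^{-L/C}.$$
Together with Proposition 3.5 and (2.3), this yields, for *every* coefficient $c$,
$$\Big|\bigcup\{Q\subset Q_0:\Phi_Q(c)>1\}\Big|\le CM^{-p}+Ce^{-L/C}\le12^{-d}\delta. \tag{4.1}$$

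**Step 2: the fixed point.** For $t\in[0,1]^{\mathcal D}$, define the $1$-Lipschitz function
$$\rho_t(x)=\sup_{Q\in\mathcal D}\big(t_Q\ell(Q)-\operatorname{dist}(x,Q)\big)_+ .$$
For fixed $x$ and $h>0$, only finitely many cubes can contribute more than $h$. So $t\mapsto\rho_t(x)$ is continuous for the product topology.

By Lemma 2.3 and the continuity of $\mathcal E^\flat$, the map
$$t\mapsto\Big(\min\big\{1,(\Phi_Q(a_{\rho_t})-1)_+\big\}\Big)_{Q\in\mathcal D}$$
is continuous from the Hilbert cube $[0,1]^{\mathcal D}$ to itself. By Schauder's theorem, it has a fixed point $t$. Put $\rho=\rho_t$ and $b=a_\rho$. Then
$$t_Q>0\ \Rightarrow\ \Phi_Q(b)>1,\qquad\qquad\Phi_Q(b)\ge2\ \Rightarrow\ t_Q=1. \tag{4.2}$$

**Step 3: size of the defect.** By (4.2), $\{\rho>0\}$ is covered by the cubes $3Q$, where $Q$ is maximal with $\Phi_Q(b)>1$. If such a cube $3Q$ meets a given unit cube, then $Q$ lies in one of at most $4^d$ unit dyadic cubes. Estimate (4.1) for $c=b$ thus gives the bound $\delta$.

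**Step 4: bounds at every point.** It suffices to consider a cube $Q'$ with $\Phi_{Q'}(b)\ge2$. Let $Q$ be the largest cube of $\mathcal D$ containing $Q'$ with $\Phi_Q(b)\ge2$. Either $Q$ is a unit cube, or its parent has $\Phi<2$. In both cases,
$$\Lambda(b;Q)+\Lambda(b^T;Q)\le CM,\qquad\Sigma(b;Q)\le2L+C.$$

By (4.2), $\rho\ge\ell(Q)/2$ on $2Q$. So $b$ is $C/\ell(Q)$-Lipschitz on $2Q$. By (F4), solutions satisfy $\|\nabla u\|_{3Q'}\le C\|\nabla u\|_{3R}$ whenever $Q'\subset R\subset Q$. Hence $\Lambda(b;Q')\le C\Lambda(b;Q)$, and likewise for $b^T$.

For $R\subsetneq Q$, comparison with a constant coefficient gives $\mathcal E^\flat(b;3R)\le C\ell(R)/\ell(Q)$. Hence $\Sigma(b;Q')\le\Sigma(b;Q)+C$. ∎

### 4.2 Return to the original materials

If $\mathcal K$ is not convex, $a_\rho$ may take values outside $\mathcal K$. We replace these values by layers that close up tangentially, so that no corner is created.

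**Proposition 4.2.** *Assume that $\mathcal K$ is not convex. Let $\rho:\mathbb R^d\to[0,1]$ be $1$-Lipschitz, and assume that $b=a_\rho$ satisfies $\Lambda(b;Q)+\Lambda(b^T;Q)\le M$ for all $Q\in\mathcal D$. Then there is a $\mathcal K$-field $\widehat b$, equal to $a$ on $\{\rho=0\}$, which satisfies the same bound with $CM$ in place of $M$.*

*Proof.* All the estimates below hold equally for the transposed fields.

Let $\tau>0$ be small, with $\tau\le M^{-s}$, and put $\sigma=\tau^2\rho^3$. Partition $\{\rho>0\}$ into the maximal dyadic cubes $W$ such that $\ell(W)\le\tau\inf_W\rho^2$. Let $x_W$ be the center of $W$, and $\sigma_W=\sigma(x_W)$. On $W$ we have
$$\ell(W)/\rho\simeq\sigma_W/\ell(W)\simeq\tau\rho.$$

Let $\mathcal G$ be the set of $Q\in\mathcal D$ such that $\ell(Q)\ge\sigma(x)$ for some $x\in Q$. It contains the unit cubes and the ancestors of its elements. Write $\Lambda_{\mathcal G}(c)=\sup_{Q\in\mathcal G}\Lambda(c;Q)$.

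**Step 1: separation of the cells.** Fix $A_0\in\mathcal K$. For each $W$, take $\chi_W\in C_c^\infty(W;[0,1])$ that vanishes within distance $\sigma_W$ of $\partial W$ and equals one beyond distance $2\sigma_W$, with $|D^j\chi_W|\le C\sigma_W^{-j}$ for $j=1,2$. Define $b'=a$ on $\{\rho=0\}$, and
$$\Theta(b')=\chi_W\Theta(b(x_W))+(1-\chi_W)\Theta(A_0)\quad\text{on }W.$$
On $W$, we have $|b-b'|\le C\tau\rho$ outside the boundary layer of width $2\sigma_W$. This layer occupies a fraction at most $C\tau\rho$ of $W$.

Let $x\in R\in\mathcal D$ and $r=\ell(R)$. If $r\ge\rho(x)/10$, then $\rho\le Cr$ on all the cells that meet $3R$. If $r<\rho(x)/10$, then $\rho\simeq\rho(x)$ on these cells. Consequently,
$$\|b-b'\|_{1,3R}\le\begin{cases}C\tau r&\text{if }r\ge\rho(x)/10,\\ C\big(\tau\rho(x)+\sigma(x)/r\big)&\text{if }\sigma(x)\le r<\rho(x)/10.\end{cases}$$

Given $Q\in\mathcal G$, choose $x\in Q$ with $\ell(Q)\ge\sigma(x)$. We apply Lemma 2.4 to the ancestors of $Q$ in each of these two ranges.

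- In the first range, $K=CM$, and the sum of the norms $\|b-b'\|_{s,3R}$ is at most $C\tau^{1/s}\le C/M$.
- In the second range, $K=C$ by (F4). There are at most $C\ln(1/(\tau\rho(x)))$ scales, so the sum is at most $C+C(\tau\rho(x))^{1/s}\ln(1/(\tau\rho(x)))\le C$.

Thus $\Lambda_{\mathcal G}(b')\le CM$.

**Step 2: layering one cell.** By Carathéodory's theorem,
$$\Theta(b(x_W))=\sum_{i=1}^n\theta_i\Theta(A_i)$$
is a convex combination with $A_i\in\mathcal K$ and $n=(md)^2+1$. For $0<\varepsilon\le\sigma_W/2$, $k\in\mathbb Z$ and $0\le i\le n$, set
$$f_{k,i}(x')=\varepsilon k+\varepsilon\,\chi_W(\varepsilon k,x')\,(\theta_1+\dots+\theta_i),\qquad x'\in\mathbb R^{d-1}.$$
The graphs $x_1=f_{k,i}(x')$ are ordered. In $W$, put $A_i$ between $f_{k,i-1}$ and $f_{k,i}$, and put $A_0$ between $f_{k,n}$ and $f_{k+1,0}$. The result equals $A_0$ within distance $\sigma_W/2$ of $\partial W$.

Let $c$ be a $\mathcal K^\sharp$-field equal to $b'$ on $W$, with $\Lambda_{\mathcal G}(c)<\infty$. Let $c_\varepsilon$ be obtained from $c$ by this replacement. By the lamination formula, $c_\varepsilon$ $H$-converges to $c$. We claim that
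$$\limsup_{\varepsilon\to0}\Lambda_{\mathcal G}(c_\varepsilon)\le\Lambda_{\mathcal G}(c). \tag{4.3}$$

Choose a dyadic length $r_0$ such that $\sigma>r_0$ within distance $2r_0$ of $W$. If $Q\in\mathcal G$ and $\ell(Q)\le r_0$, then its ancestor $\widehat Q$ of side $r_0$ satisfies $3\widehat Q\cap W=\emptyset$.

Take a sequence $\varepsilon\to0$, cubes $Q_\varepsilon\in\mathcal G$ and $R_\varepsilon\supset Q_\varepsilon$, and $c_\varepsilon$-solutions $u_\varepsilon$ with $[u_\varepsilon]_{c_\varepsilon,3R_\varepsilon}=1$. There is nothing to prove when $3R_\varepsilon$ misses $W$. Otherwise $\ell(R_\varepsilon)>r_0$, and we may assume that $R_\varepsilon=R$ is fixed. The finitely many cubes $Q_\varepsilon\subset R$ of side at least $r_0$ are covered by Lemma 2.3.

In the remaining case, we may assume that the ancestor $\widehat Q\subsetneq R$ of $Q_\varepsilon$ is fixed. As in Lemma 2.3, we may also assume that $u_\varepsilon$ converges weakly to a $c$-solution $u$ with $[u]_{c,3R}\le1$. On $3\widehat Q$ we have $c_\varepsilon=c$ and the energies converge, so the convergence is strong there. Since $u_\varepsilon-u$ is a $c$-solution in $3\widehat Q$,
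$$[u_\varepsilon]_{c,3Q_\varepsilon}\le\Lambda_{\mathcal G}(c)\big([u]_{c,3R}+[u_\varepsilon-u]_{c,3\widehat Q}\big)\le\Lambda_{\mathcal G}(c)+o(1).$$
This proves (4.3).

**Step 3: layering all the cells.** Enumerate the cells and treat them one after the other, starting from $b'$. By (4.3), the period in the $j$-th cell can be chosen so that $\Lambda_{\mathcal G}$ increases by at most $2^{-j}$, both for the field and for its transpose. The successive fields converge pointwise to a $\mathcal K$-field $\widehat b$, equal to $a$ on $\{\rho=0\}$. Lemma 2.3 gives $\Lambda_{\mathcal G}(\widehat b)\le CM$.

**Step 4: the small scales.** Let $Q\notin\mathcal G$ and $x\in Q$. The smallest ancestor of $Q$ in $\mathcal G$ has side less than $2\sigma(x)$. It therefore suffices to prove, for a fixed small $\kappa_0>0$, that $\widehat b$-solutions satisfy
$$\|\nabla u\|_{3Q}\le C\|\nabla u\|_{3R}\quad\text{whenever }Q\subset R,\ \ell(R)\le\kappa_0\sigma(x). \tag{4.4}$$
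If $3R$ is not contained in one cell, then $\widehat b=A_0$ on $3R$ and (4.4) is clear. So assume that $3R\subset W$, and let $\varepsilon$ be the period in $W$. All the graphs satisfy
$$|\nabla f_{k,i}|\le C\varepsilon/\sigma_W\le C,\qquad|D^2f_{k,i}|\le C/\varepsilon.$$
We compare $\widehat b$ with a laminate on the cubes $3R'$, where $Q\subset R'\subset R$ and $r=\ell(R')$.

For $r\ge\varepsilon$, replace each $f_{k,i}$ by the constant $f_{k,i}(x')$. At most $Cr/\varepsilon$ graphs matter in $3R'$, and each moves by at most $C\varepsilon r/\sigma_W$. The resulting laminate differs from $\widehat b$ on a fraction at most $Cr/\sigma_W$ of $3R'$.

For $r<\varepsilon$, let $f$ be a graph that minimizes $|f(x')-x_1|$. Replace each graph $g$ by the affine function $g(x')+\nabla f(x')\cdot(\,\cdot-x')$. This preserves the order and produces a laminate. Only boundedly many $g$ matter in $3R'$, and they satisfy $|g(x')-f(x')|\le Cr$. The function $g-f$ has constant sign on $\mathbb R^{d-1}$, and its Hessian is bounded by $C/\varepsilon$. By Taylor's formula,
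$$|\nabla(g-f)(x')|^2\le C|g-f|(x')/\varepsilon\le Cr/\varepsilon.$$
So the laminate differs from $\widehat b$ on a fraction at most $C(r/\varepsilon)^{1/2}$ of $3R'$.

In each range the laminate does not depend on $r$, and the $1/s$-th powers of these fractions have a bounded sum over dyadic $r$. Two applications of Lemma 2.4, with $K=C$ given by (F4), prove (4.4). ∎

## 5 Proof of the main results

### 5.1 Proof of Theorem 1.2

Take $\rho$ from Proposition 4.1. If $\mathcal K$ is convex, let $b=a_\rho$. Otherwise, let $b$ be the field $\widehat b$ of Proposition 4.2. In both cases $b$ is a $\mathcal K$-field and $\{a\ne b\}\subset\{\rho>0\}$. This gives Assertion 1. Assertion 2 follows from the bounds on $\Lambda$, as explained in Section 2.3.

In the convex case, let $R_k$ be the dyadic cube of side $2^{-k}$ containing $x$. Since $Q_{2^{-k}}(x)\subset2R_k$, (2.3) gives
$$\mathcal E(b;Q_{2^{-k}}(x))\le C\mathcal E^\flat(b;3R_k).$$
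The bound on $\Sigma$ proves Assertion 3. ∎

### 5.2 Proof of Theorem 1.3

Assume that Assertions 1–2 hold with $M=C\delta^{-1/q}$ for some $q>2$. We show that $q\le p^*$. Let $u$ be an $a$-solution in $2Q$; the argument for $a^T$ is the same. After dilation, $\ell(2Q)=1$ and $\|\nabla u\|_{2Q}=1$.

Fix an integer $k\ge s/2$ and equally spaced concentric cubes $2Q=Q^0\supset\dots\supset Q^{2k}=Q$. Starting from $u_0=u$, we construct $a$-solutions $u_i$ in $Q^{2i}$ with $\|\nabla u_i\|_{Q^{2i}}\le C\delta^{i/s}$.

Given $u_i$, let $v_i$ be the $b$-solution in $Q^{2i+1}$ with the same boundary values. By (F1) and (F2),
$$\|\nabla(u_i-v_i)\|_{Q^{2i+1}}\le C\delta^{(i+1)/s}.$$
On $Q^{2i+2}$ we have $|\nabla v_i|\le CM$ and $\|\nabla v_i\|_{p,Q^{2i+2}}\le C\delta^{i/s}$. Choose $z_i\in H^1_0(Q^{2i+2})$ so that $v_i+z_i$ is an $a$-solution. By (F2),
$$\|\nabla z_i\|_{Q^{2i+2}}\le C\min\{M\delta^{1/2},\delta^{(i+1)/s}\}.$$
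Then $u_{i+1}=u_i-v_i-z_i$ has the required properties.

On $Q$, we obtain
$$\nabla u=\sum_{i<k}\nabla v_i+\Big(\sum_{i<k}\nabla z_i+\nabla u_k\Big).$$
The first sum is bounded by $CM$, and the bracket has $L^2$ norm at most $CM\delta^{1/2}$. Hence
$$|\{|\nabla u|>C\delta^{-1/q}\}\cap Q|\le C\delta\quad\text{for all }\delta\le1/2.$$
This weak $L^q$ bound implies (1.2) for all exponents below $q$. So $q\le p^*$.

For the logarithm, let $a$ take two different constant values on $\{x_1<0\}$ and $\{x_1>0\}$. The number $\mathcal E(a;Q_r(0))$ does not depend on $r$. It is positive: along triples of vanishing size, $\nabla w$ and $\operatorname{div}B$ would tend weakly to zero in $L^2_{\rm loc}$, and (1.4) would force $a$ to be constant.

If $b$ satisfies Assertion 1, then (2.2) gives
$$C^{-1}\le\mathcal E(b;Q_r(0))+(\delta r^{-d})^{1/s}\quad\text{for }r\le1.$$
Thus $\mathcal E(b;Q_r(0))$ is bounded below for $C\delta^{1/d}\le r\le1$. For small $\delta$, the sum in Assertion 3 at $x=0$ is therefore at least $C^{-1}\ln(1/\delta)$. ∎

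### 5.3 Applications

*Proof of Corollary 1.4.* The $W^{1,q}$ estimate follows from the energy estimate and the real-variable argument of [BJL, Proposition 4.2]. That argument uses only ellipticity and (1.3).

For the kernel, let $x\ne y$ in $\Omega_1$. Choose $r\le1/2$ comparable to $|x-y|$ so that $Q_{2r}(x)$ and $Q_{2r}(y)$ are disjoint subsets of $\Omega$. By (1.3) for $b^T$, the adjoint of $H\mapsto\nabla u$ maps $L^2(Q_{2r}(x))$ to $L^\infty(Q_r(y))$ with norm at most $CMr^{-d/2}$. By duality and (1.3) for $b$, the operator $H\mapsto\nabla u$ maps $L^1(Q_r(y))$ to $L^\infty(Q_r(x))$ with norm at most $CM^2r^{-d}$. This is the claimed bound.

For the expansion, normalize $\|\nabla u\|_{3Q}=1$. Put $\nu=2\gamma/(d+2)$ and $\theta=\eta^\nu/2$. Let $y\in Q$ and $Q'=Q_{\theta\ell(Q)}(y)$. The field $\nabla u-(I+\nabla w)\nabla u^*(y)$ is the gradient of a $b$-solution. By (2.4) and (1.3), it is bounded by $CM\theta$ on $\frac12Q'$. On the same cube, $|\nabla u^*-\nabla u^*(y)|\le C\theta$, and $|I+\nabla w|\le CM$ by (2.1) and (1.3). These bounds give the result. ∎

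*Proof of Corollary 1.5.* Equip the $\mathcal K$-fields with the topology of $L^1_{\rm loc}$. The nonnegative $1$-Lipschitz functions, together with $\rho\equiv\infty$, form a compact space for local uniform convergence in $[0,\infty]$.

By the ergodic theorem, we can fix a realization $a$ whose empirical measures of translates over $Q_L(0)$ converge to the law of the field as $L\to\infty$. Proposition 4.1, after dilation, gives $\rho_L$ such that $|\{\rho_L>0\}\cap Q_L(0)|\le\delta L^d$ and $a_{\rho_L}$ satisfies (1.3), with $M=C\delta^{-1/p}$, on all cubes of side at most $L$.

The empirical measures of $(a,\rho_L)$ over $Q_L(0)$ are tight. Let $\mathbb P$ be a limit point. It is stationary, and its first marginal is the given law. Since $\{\rho(0)=0\}$ is closed, $\mathbb P(\rho(0)=0)\ge1-\delta$.

The map $(a,\rho)\mapsto a_\rho$ is continuous where $\rho\not\equiv\infty$, and (F2) shows that (1.3) is stable under $L^1_{\rm loc}$ convergence. So, for each $L$, the pairs such that $\rho\equiv\infty$ or $a_\rho$ satisfies (1.3) up to side $L$ form a closed invariant set. This set has $\mathbb P$-measure one.

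Almost every ergodic component of $\mathbb P$ inherits these properties and has the same first marginal, since that marginal is ergodic. Choose one under which $\rho(0)=0$ with probability at least $1-\delta$. Under this component, $\rho\not\equiv\infty$ almost surely, and $b=a_\rho$ has the required properties. ∎
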